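\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Rank-two lattices in $\Z^4$]{A short proof of the two-term asymptotic for primitive rank-two lattices in $\Z^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wurzinger's two-term asymptotic formula for primitive rank-two lattices in $\Z^4$, and lower the exponent in its error term from $14/5$ to $11/4$. Both main terms come from the zero frequency of a three-dimensional Poisson summation.
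\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For $1\le k<n$, let $P_{k,n}(B)$ count the primitive lattices of rank $k$ in $\Z^n$ whose determinant does not exceed $B$. Schmidt~\cite{schmidt} showed that $P_{k,n}(B)$ is asymptotic to an explicit multiple of $B^n$, with a power-saving error term. Geometrically, this is a count of rational points of bounded height on a Grassmannian, and so a case of Manin's conjecture~\cite{fmt}.

For $k=1$ and $k=n-1$ one is counting primitive points in a ball. The smallest remaining case is $(k,n)=(2,4)$, where Schmidt's error term is $O(B^{7/2})$. Wurzinger~\cite[Theorem~1.1]{wurzinger} recently obtained a secondary term in this case, with error $O_\varepsilon(B^{14/5+\varepsilon})$. In Section~\ref{sec:height} we prove her theorem in the following slightly stronger form.

\begin{theorem}\label{thm:main}
For $B\ge1$ and $\varepsilon>0$,
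\[
P_{2,4}(B)=\frac{15}{2\zeta(3)}B^4-\frac{16\log 2}{\pi\zeta(3)}B^3+O_\varepsilon(B^{11/4+\varepsilon}).
\]
\end{theorem}

For smoothly weighted counts, a term of order $B^3$ already follows from work of Getz~\cite{getz}, as is explained in \cite{wurzinger}. To handle the sharp cut-off, Wurzinger starts from a formula of Chinta and Pereira J\'unior~\cite{chinta} for the number of lattices of given determinant. This leads to a weighted second moment of quadratic $L$-values. She evaluates it by computing Gauss sums and Euler products, isolating the dual frequencies that produce the secondary term, and applying Heath-Brown's quadratic large sieve and Jutila's mean-square estimate for $L$-functions.

Our proof needs none of these steps. Using a partition of unity, we mark a short vector $x$ in each lattice, and we then apply Poisson summation to the second basis vector. The frequencies are the vectors $z\in\Z^4$ orthogonal to $x$. The frequency $z=0$ gives both main terms through Jacobi's four-square theorem. The other frequencies give a sum involving $\cos(2\pi t\sqrt{n/m})$ and the numbers
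\[
R(m,n)=\#\{(x,z)\in\Z^4\times\Z^4:\ |x|^2=m,\ |z|^2=n,\ x\cdot z=0\}.
\]
Classical formulae express $R(m,n)$ in terms of Jacobi symbols, whose multiplicativity separates $m$ from $n$. An elementary large sieve inequality then completes the proof.

The individual tools are known. Building lattices one vector at a time, and passing between primitive and arbitrary lattices, go back to Schmidt~\cite{schmidt}. The partition of unity is the derivative of the theta transformation formula at its fixed point. A different constant Poincar\'e series plays a similar role in work of Duke, Imamo\u{g}lu and T\'oth~\cite{dit} on class numbers. Chamizo and Iwaniec~\cite{ci} combined Poisson summation with Gauss's three-square formula in the sphere problem, although there the formula controls the smoothing error and not the dual sum. Finally, Lemma~\ref{lem:sieve} is an inequality of the same type as the double large sieve of Bombieri and Iwaniec~\cite{bi}, and we prove it by Gallagher's method~\cite{gallagher}.

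\subsection*{Definitions and notation}
The \emph{determinant} $\det\Lambda$ of a lattice $\Lambda$ is its covolume in its real span. A lattice $\Lambda\subset\Z^n$ is \emph{primitive} if $\Lambda=\Q\Lambda\cap\Z^n$. A vector is \emph{primitive in $\Lambda$} if it belongs to some basis of $\Lambda$, and $\Lambda_{\mathrm{prim}}$ is the set of such vectors. We write $r_k(n)$ for the number of $x\in\Z^k$ with $|x|^2=n$, and $e(y)=e^{2\pi iy}$. The number and the sum of the divisors of $n$ are $d(n)$ and $\sigma(n)$.

For a finite matrix $T=(T_{m,n})$, the operator norm $\|T\|$ is the least constant such that
\[
\Big|\sum_{m,n}\alpha_m\beta_nT_{m,n}\Big|\le\|T\|\,\|\alpha\|_2\|\beta\|_2
\]
for all complex vectors $\alpha,\beta$. We assume throughout that $0<\varepsilon<1/4$. Implied constants may depend on $\varepsilon$ and on the exponents called $j$ and $A$.

\section{Orthogonal pairs of fixed norms}\label{sec:pairs}

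The quantity $R(m,n)$ counts the representations of $mX^2+nY^2$ as a sum of four squares of integral linear forms. Such representations were counted with quaternions by Pall and Taussky~\cite{pt}. We claim no novelty for the following formula, but include a proof in the form that we need.

\begin{theorem}\label{thm:pairs}
For all positive integers $m$ and $n$,
\[
R(m,n)=8\sum_{\substack{g\mid(m,n)\\4\nmid g}}g\,r_3(mn/g^2).
\]
\end{theorem}

Identify $\Z^4$ with the ring of quaternions with integer coordinates. Let $\OO=\Z^4+\Z\frac{1+\mathbf i+\mathbf j+\mathbf k}{2}$ be the Hurwitz order, and put $\OO_p=\OO\otimes\Z_p$. We recall its standard properties.

\begin{lemma}[{Hurwitz, see \cite[Chapters 11 and 13]{voight}}]\label{lem:hurwitz}
The ring $\OO$ has $24$ units, and all its right ideals are principal. For odd $p$ there is an isomorphism $\OO_p\cong M_2(\Z_p)$ taking $|x|^2$ to the determinant. The non-zero right ideals of $\OO_2$ are the sets $\{x:|x|^2\in2^a\Z_2\}$ with $a\ge0$. The elements of even norm form the kernel of a ring homomorphism $\OO\to\F_4$, which maps $\OO^\times$ onto $\F_4^\times$ and under which $\Z^4$ is the preimage of $\F_2$.
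\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
The real part of $x\bar z$ is $x\cdot z$. So $R(m,n)$ counts the factorisations $q=xy$ in which $q\in\Z^3$ is a pure quaternion of norm $mn$ and $x,y\in\Z^4$ have norms $m,n$. Fix $q$, and at first allow $x,y\in\OO$. The possible $x$ are the generators of the right ideals of index $m^2$ that contain $q$. We count these ideals one prime at a time, using Lemma~\ref{lem:hurwitz}. At $p=2$ there is exactly one choice.

For odd $p$, let $p^a,p^b,p^c$ be the largest powers of $p$ dividing $m,n,q$, so that $2c\le a+b$. A right ideal of index $p^{2a}$ in $M_2(\Z_p)$ consists of the matrices whose columns lie in a given sublattice $U\subset\Z_p^2$ of index $p^a$. It contains $q$ if and only if $U\supset q\Z_p^2$. In suitable coordinates, $q\Z_p^2=p^{a+b-c}\Z_p\times p^c\Z_p$. Each $U$ has a unique basis of the form $(p^{a-\ell},0),(h,p^\ell)$ with $0\le\ell\le a$ and $0\le h<p^{a-\ell}$, and the inclusion says that
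\[
c-b\le\ell\le c,\qquad p^{a-\ell}\mid p^{c-\ell}h.
\]
The number of choices at $p$ is therefore
\[
\sum_{\ell=\max(0,c-b)}^{\min(a,c)}p^{\min(a,c)-\ell}=1+p+\dots+p^{\min(a,b,c)},
\]
where we used that $c>b$ forces $a>c$. Hence the number of ideals is the sum of the odd integers $g\ge1$ dividing $m$, $n$ and $q$.

Each ideal gives $24$ factorisations $q=(xu)(u^{-1}y)$ with $u\in\OO^\times$. If $m$ and $n$ are even, both factors always lie in $\Z^4$. Otherwise, consider a factor of odd norm. It lies in $\Z^4$ precisely when its image in $\F_4$ is $1$, which happens for $8$ values of $u$. The other factor then has the same image as $q$, and so lies in $\Z^4$ too. Summing over $q$ gives
\[
R(m,n)=\kappa\sum_{\substack{g\mid(m,n)\\g\text{ odd}}}g\,r_3(mn/g^2),
\]
where $\kappa=24$ if $2\mid(m,n)$ and $\kappa=8$ otherwise. Since $r_3(4k)=r_3(k)$, this is the stated formula.
\end{proof}

We shall combine Theorem~\ref{thm:pairs} with the three-square formula.

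\begin{lemma}[{Gauss, see \cite[Theorem B]{bateman}}]\label{lem:gauss}
For every positive integer $n$,
\[
r_3(n)=\frac{\sqrt n}{\pi}\sum_{f^2\mid n}\frac{G(n/f^2)\,L(n/f^2)}{f},
\qquad
L(u)=\sum_{\substack{k\ge1\\k\text{ odd}}}\frac1k\left(\frac{-u}{k}\right).
\]
Here $G(u)=0$ for $u\equiv0,4,7\bmod8$, $G(u)=16$ for $u\equiv3\bmod8$, and $G(u)=24$ otherwise.
\end{lemma}

\section{Asymptotics for bounded determinant}\label{sec:height}

Let $Q(B)$ count all rank-two lattices in $\Z^4$ of determinant at most $B$, whether primitive or not. Our main lemma is the following.

\begin{lemma}\label{lem:main}
For every $B>0$,
\[
Q(B)=\frac{\pi^4}{12}B^4-\frac{8\pi\log2}{3}B^3+O(B^{11/4+\varepsilon}).
\]
\end{lemma}

This is trivial for $B<2$, since $Q(B)=0$ for $B<1$. So let $B\ge2$ and $0<\Delta\le1$. Let $w\colon[0,\infty)\to[0,1]$ be a smooth function such that
\[
w=1\text{ on }[0,B-\Delta],\qquad w=0\text{ on }[B+\Delta,\infty),\qquad w^{(j)}\ll\Delta^{-j}\quad(j\ge1).
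\]
We study $S=\sum_\Lambda w(\det\Lambda)$, summed over all rank-two lattices $\Lambda\subset\Z^4$, in three steps.
\begin{enumerate}
\item In Section~\ref{sec:poisson}, Poisson summation gives $S=S_0+S_1$, where $S_0$ comes from the zero frequency.
\item In Section~\ref{sec:zero}, we show that
\[
S_0=\frac{\pi^4}{12}B^4-\frac{8\pi\log2}{3}B^3+O(B^3\Delta+B^{5/2}).
\]
\item In Section~\ref{sec:nonzero}, we show that $S_1\ll(B^{5/2}/\Delta)^{1+\varepsilon}$.
\end{enumerate}
One can choose $w\le\mathbf 1_{[0,B]}$, and one can also choose $w\ge\mathbf 1_{[0,B]}$. The two resulting sums enclose $Q(B)$, so Lemma~\ref{lem:main} follows on taking $\Delta=B^{-1/4}$ and renaming $\varepsilon$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every rank-two lattice in $\Z^4$ has finite index in a unique primitive one, and a rank-two lattice has $\sigma(k)$ sublattices of index $k$. Thus $Q(B)=\sum_k\sigma(k)P_{2,4}(B/k)$. Since $\sum_k\sigma(k)k^{-s}=\zeta(s)\zeta(s-1)$, inversion and Lemma~\ref{lem:main} give
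\[
P_{2,4}(B)=\sum_{a,b\ge1}\mu(a)\mu(b)\,b\,Q\Big(\frac B{ab}\Big)
=\frac{\pi^4B^4}{12\zeta(4)\zeta(3)}-\frac{8\pi(\log2)B^3}{3\zeta(3)\zeta(2)}+O(B^{11/4+\varepsilon}).
\]
The error terms are summable because $11/4>2$. Now insert $\zeta(2)=\pi^2/6$ and $\zeta(4)=\pi^4/90$.
\end{proof}

\subsection{Marking a vector and applying Poisson summation}\label{sec:poisson}
For $u,t>0$ and $m\ge1$, define
\[
\Phi(u)=\sum_{k\ge1}(2\pi k^2u-1)e^{-\pi k^2u},\qquad h_m(t)=t\,w(t)\,\Phi(m/t).
\]

\begin{lemma}\label{lem:poisson}
We have $S=S_0+S_1$, where
\[
S_0=2\pi\sum_{m\ge1}\frac{r_4(m)}{m}\int_0^\infty t\,h_m(t)\dd t,
\qquad
S_1=\sum_{m,n\ge1}\frac{R(m,n)}{\sqrt{mn}}\int_0^\infty h_m(t)\sin\big(2\pi t\sqrt{n/m}\big)\dd t.
\]
Both series converge absolutely.
\end{lemma}

The function $\Phi$ is chosen to give a partition of unity.

\begin{lemma}\label{lem:unity}
Every lattice $\Lambda$ of rank two satisfies
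\[
\sum_{x\in\Lambda_{\mathrm{prim}}}\Phi\big(|x|^2/\det\Lambda\big)=1.
\]
\end{lemma}

\begin{proof}
After scaling we may assume that $\det\Lambda=1$. The dual of $\Lambda$ is then its rotation through a right angle. Hence $\theta(u)=\sum_{x\in\Lambda}e^{-\pi u|x|^2}$ satisfies $\theta(1/u)=u\theta(u)$. Differentiating at $u=1$ gives $\theta(1)+2\theta'(1)=0$, that is,
\[
\sum_{x\in\Lambda\setminus\{0\}}(2\pi|x|^2-1)e^{-\pi|x|^2}=1.
\]
Now write each $x$ as a positive multiple of a primitive vector.
\end{proof}

We also need bounds for $h_m$. For $\Re s>1/2$, termwise integration gives
\begin{equation}\label{eq:mellin}
\widetilde\Phi(s):=\int_0^\infty\Phi(u)u^{s-1}\dd u=(2s-1)\pi^{-s}\Gamma(s)\zeta(2s).
\end{equation}
In $\Re s\ge-1/2$, the right-hand side has only a simple pole at $s=0$, with residue $1/2$, and it decays exponentially in vertical strips. Differentiate the Mellin inversion formula, and move the contour to $\Re s=A$ if $u\ge1$ and to $\Re s=-1/2$ if $u<1$. This gives $u^j\Phi^{(j)}(u)\ll(1+u)^{-A}$ for all $j\ge0$ and $A\ge1$. By Leibniz's rule,
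\begin{equation}\label{eq:h}
h_m^{(j)}(t)\ll\omega_j(t)\Big(1+\frac mt\Big)^{-A},
\qquad
\omega_j(t):=t^{1-j}\mathbf 1_{(0,2B]}(t)+B\Delta^{-j}\mathbf 1_{[B-\Delta,B+\Delta]}(t).
\end{equation}
In particular, $h_m$ vanishes to infinite order at $t=0$.

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
Absolute convergence follows from \eqref{eq:h}, repeated integration by parts and the trivial bounds $r_4(m)\ll m^2$ and $R(m,n)\ll(mn)^2$.

Put $F_m(v)=h_m(|v|)/|v|$ for $v\in\R^3\setminus\{0\}$, and $F_m(0)=0$. This function is smooth, radial and compactly supported. In polar coordinates, its Fourier transform is
\begin{equation}\label{eq:fourier}
\widehat F_m(0)=4\pi\int_0^\infty t\,h_m(t)\dd t,
\qquad
\widehat F_m(\xi)=\frac2{|\xi|}\int_0^\infty h_m(t)\sin(2\pi t|\xi|)\dd t\quad(\xi\ne0).
\end{equation}
Only finitely many lattices contribute to $S$, so Lemma~\ref{lem:unity} gives
\[
S=\sum_{x\in\Z^4\setminus\{0\}}S(x),
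\qquad
S(x)=\sum_{\Lambda:\ x\in\Lambda_{\mathrm{prim}}}w(\det\Lambda)\,\Phi\big(|x|^2/\det\Lambda\big).
\]

Fix $x$, put $m=|x|^2$, and write $x=kx_0$ with $k\ge1$ and $x_0$ primitive in $\Z^4$. Let $y\mapsto y'$ be the orthogonal projection onto $x^\perp\cong\R^3$, and let $\Gamma_x$ be the image of $\Z^4$. Extending $x_0$ to a basis of $\Z^4$ shows that $\Gamma_x$ is a lattice of determinant $1/|x_0|$, and that $\Z^4/\Z x\to\Gamma_x$ is $k$-to-one. Since $z\cdot y'=z\cdot y$ for $z\in x^\perp$, the dual of $\Gamma_x$ is $\Z^4\cap x^\perp$.

The lattices in $S(x)$ are those of the form $\Z x+\Z y$ with $y\in\Z^4$ and $y'\ne0$. Such a lattice has determinant $\sqrt m\,|y'|$, and it arises from exactly two classes $\pm y\in\Z^4/\Z x$. As $F_m(0)=0$, Poisson summation yields
\[
S(x)=\frac k2\sum_{v\in\Gamma_x}F_m(\sqrt m\,v)
=\frac1{2m}\sum_{z\in\Z^4\cap x^\perp}\widehat F_m\Big(\frac z{\sqrt m}\Big).
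\]
Insert \eqref{eq:fourier}, sum over $x$, and group the terms according to $m$ and $n=|z|^2$.
\end{proof}

\subsection{Asymptotics for the zero frequency}\label{sec:zero}

\begin{lemma}\label{lem:zero}
We have
\[
S_0=\frac{\pi^4}{12}B^4-\frac{8\pi\log2}{3}B^3+O(B^3\Delta+B^{5/2}).
\]
\end{lemma}

\begin{proof}
Jacobi's theorem $r_4(m)=8\sum_{g\mid m,\,4\nmid g}g$ gives, for $\Re s>1$,
\[
D(s):=\sum_{m\ge1}\frac{r_4(m)}{m^{s+1}}=8(1-4^{-s})\zeta(s+1)\zeta(s).
\]
The only pole of $D$ is at $s=1$, with residue $\pi^2$, and $D(0)=8\zeta(0)\log4=-8\log2$. By \eqref{eq:mellin} we have $\widetilde\Phi(1)=\pi/6$. Moving the contour to $\Re s=-1/2$, past the simple poles at $s=1$ and $s=0$, we find for all $t>0$ that
\[
\sum_{m\ge1}\frac{r_4(m)}m\Phi\Big(\frac mt\Big)
=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}D(s)\widetilde\Phi(s)t^s\dd s
=\frac{\pi^3}6t-4\log2+O(t^{-1/2}).
\]
Multiply by $2\pi t^2w(t)$ and integrate, using $\int_0^\infty t^jw(t)\dd t=B^{j+1}/(j+1)+O(B^j\Delta)$.
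\end{proof}

\subsection{Bounds for the non-zero frequencies}\label{sec:nonzero}
The last step is the following estimate.

\begin{lemma}\label{lem:nonzero}
We have $S_1\ll(B^{5/2}/\Delta)^{1+\varepsilon}$.
\end{lemma}

Let $M$ and $N$ be positive integers. In the next two lemmas, $m$ and $n$ range over $M\le m<2M$ and $N\le n<2N$. The first lemma removes the arithmetic coefficients.

\begin{lemma}\label{lem:separate}
For every complex matrix $T=(T_{m,n})$,
\[
\sum_{m,n}\frac{R(m,n)}{\sqrt{mn}}\,T_{m,n}\ll(MN)^{1/2+\varepsilon}\|T\|.
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:pairs} and Lemma~\ref{lem:gauss},
\begin{equation}\label{eq:rho}
\frac{R(m,n)}{\sqrt{mn}}=\frac8\pi\sum_{\substack{g\mid(m,n)\\4\nmid g}}\ \sum_{f^2\mid mn/g^2}\frac1f\,G\Big(\frac{mn}{f^2g^2}\Big)L\Big(\frac{mn}{f^2g^2}\Big).
\end{equation}
The character in $L(u)$ is non-principal modulo $4u$, so its partial sums are $O(u)$. By partial summation, the terms $k>K$ of $L(u)$ therefore sum to $O(u/K)$. Truncating at $K=(MN)^2$ changes \eqref{eq:rho} by $O(1/(MN))$. Since $|T_{m,n}|\le\|T\|$, this costs $O(\|T\|)$ in total.

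Now fix $f$, $g$ and $k$, as well as the divisor $a=(m/g,f^2)$ of $f^2$, and put $b=f^2/a$. The pairs $(m,n)$ that occur are exactly those of the form
\[
m=gau,\qquad n=gbv,\qquad(u,b)=1,
\]
and then $mn/(f^2g^2)=uv$. If we also fix the residue $r$ of $u$ modulo $8$, then
\[
\mathbf 1_{(u,b)=1}\,G(uv)\left(\frac{-uv}k\right)
=\mathbf 1_{(u,b)=1}\left(\frac{-u}k\right)\cdot G(rv)\left(\frac vk\right).
\]
Thus these terms contribute $(fk)^{-1}\sum_{m,n}\alpha_m\beta_nT_{m,n}$, where $\alpha_m,\beta_n\ll1$ are supported on the multiples of $ga$ and of $gb$, respectively. We have
\[
\|\alpha\|_2\|\beta\|_2\ll\Big(\frac M{ga}\cdot\frac N{gb}\Big)^{1/2}=\frac{\sqrt{MN}}{fg}.
\]
Summing over $r,a,f,g$ and $k$ gives a total of
\[
\ll\sqrt{MN}\,\|T\|\sum_{f\ge1}\frac{d(f^2)}{f^2}\sum_{g<2M}\frac1g\sum_{k\le K}\frac1k
\ll\sqrt{MN}\log^2(2MN)\,\|T\|.\qedhere
\]
\end{proof}

The second lemma supplies the cancellation.

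\begin{lemma}\label{lem:sieve}
For every $t>0$,
\[
\big\|\big(\cos(2\pi t\sqrt{n/m})\big)_{m,n}\big\|\ll\sqrt N+\frac t{\sqrt M}+\frac{M^{3/2}}t.
\]
\end{lemma}

\begin{proof}
We use the classical inequality
\begin{equation}\label{eq:mean}
\int_0^Y\Big|\sum_m\alpha_me(\lambda_my)\Big|^2\dd y\ll(Y+\delta^{-1})\|\alpha\|_2^2
\end{equation}
for real numbers $\lambda_m$ that are at least $\delta$ apart. To see it, put $H=2(Y+\delta^{-1})$ and integrate over $\R$ against $(\sin(\pi y/H)/(\pi y/H))^2$. This weight is $\gg1$ on $[0,Y]$ and has integral $H$. Its Fourier transform is supported in $[-1/H,1/H]$, so only the diagonal terms survive.

It suffices to bound the norm of the matrix with entries $e(t\sqrt{n/m})$. Put $f(y)=\sum_m\alpha_me(ty/\sqrt m)$ and $\eta=1/(3\sqrt N)$. The intervals $I_n=[\sqrt n,\sqrt n+\eta]$ are disjoint and lie in $[0,2\sqrt N]$, and
\[
|f(\sqrt n)|^2\le\int_{I_n}\big(\eta^{-1}|f|^2+2|ff'|\big)\dd y.
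\]
The frequencies $t/\sqrt m$ are at most $t/\sqrt M$, and their spacing is $\gg tM^{-3/2}$. Sum over $n$, use the Cauchy--Schwarz inequality, and apply \eqref{eq:mean} to $f$ and $f'$. This gives
\[
\sum_n|f(\sqrt n)|^2\ll\Big(\sqrt N+\frac t{\sqrt M}\Big)\Big(\sqrt N+\frac{M^{3/2}}t\Big)\|\alpha\|_2^2,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nonzero}]
Let $M$ and $N$ run over $1,2,4,\dots$, and let $S_1(M,N)$ be the part of $S_1$ with $M\le m<2M$ and $N\le n<2N$. For $j\in\{1,3\}$, integrating by parts $j$ times gives
\[
S_1(M,N)=\frac{\pm1}{(2\pi)^j}\int_0^\infty\sum_{m,n}\frac{R(m,n)}{\sqrt{mn}}\Big(\frac mn\Big)^{j/2}h_m^{(j)}(t)\cos\big(2\pi t\sqrt{n/m}\big)\dd t.
\]
For fixed $t$, the factors $m^{j/2}h_m^{(j)}(t)$ and $n^{-j/2}$ rescale the rows and the columns of the cosine matrix. This multiplies its norm by at most the product of their largest absolute values. Hence Lemmas~\ref{lem:separate} and~\ref{lem:sieve}, together with \eqref{eq:h}, give
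\[
S_1(M,N)\ll(MN)^{1/2+\varepsilon}\Big(\frac MN\Big)^{j/2}\int_0^\infty\frac{\omega_j(t)}{(1+M/t)^4}\Big(\sqrt N+\frac t{\sqrt M}+\frac{M^{3/2}}t\Big)\dd t.
\]
For fixed $a\in(0,4)$ we have $\sum_MM^a(1+M/t)^{-4}\ll_a t^a$, uniformly in $t>0$. Moreover, with $N_0=B/\Delta^2\ge B$,
\[
\int_0^\infty\omega_j(t)\,t^{(j+1)/2}\dd t\ll B^{(5-j)/2}+B^{(j+3)/2}\Delta^{1-j}\ll B^2N_0^{(j-1)/2}.
\]
Consequently,
\begin{align*}
\sum_M|S_1(M,N)|&\ll N^{(1-j)/2+\varepsilon}\int_0^{2B}\omega_j(t)\,t^{(j+1)/2+\varepsilon}\big(\sqrt N+\sqrt t\big)\dd t\\
&\ll(BN)^\varepsilon B^2\Big(\frac{N_0}N\Big)^{(j-1)/2}\big(\sqrt N+\sqrt B\big).
\end{align*}
We take $j=1$ for $N\le N_0$ and $j=3$ for $N>N_0$. Summing the geometric series in $N$, we obtain
\[
S_1\ll(BN_0)^\varepsilon B^2\sqrt{N_0}=\Big(\frac B\Delta\Big)^{2\varepsilon}\frac{B^{5/2}}\Delta,
\]
which is the claim after renaming $\varepsilon$.
\end{proof}

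\end{document}
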